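# The Categorical Marginal Problem: Cycle Inequalities, Dichotomization, and Excluded Minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider categorical variables of which only certain overlapping subsets are observed together. The cycle inequalities are necessary for the observed margins to come from one joint distribution. They include the Clauser–Horne–Shimony–Holt (CHSH) and chained Bell inequalities, and the versions obtained by merging levels and by conditioning. For every collection of margins and all numbers of levels, we determine whether they are also sufficient. The answer has two equivalent forms: an explicit description of the prime components, and six types of excluded minors, each with at most five variables. For pairwise margins, we also determine exactly when every incompatibility can be detected after reducing all variables to two levels.

## 1 Introduction

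This paper concerns the question of whether overlapping margins of categorical variables come from a single joint distribution.

Suppose we are given the distributions of certain subsets of the variables. These margins are *consistent* if they agree on overlaps, and *compatible* if some joint distribution has all of them. The gap between the two notions is called nonlocality or contextuality in physics. It also arises in tests of missing data mechanisms and in relaxations for graphical models.

The standard way to detect the gap is through yes/no statements $a_1,\dots,a_n$. If the first and last differ, then two consecutive ones differ, so
$$P(a_1\ne a_n)\le\sum_{i=1}^{n-1}P(a_i\ne a_{i+1}).\tag{1}$$
Fine (1982) proved that, for four binary variables observed in pairs around a cycle, these *cycle inequalities* detect every incompatibility. We find all designs with this property.

### 1.1 Motivating example: a split questionnaire

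A survey has three questions $X,Y,Z$, each with answers $0,1,2$, and each respondent is asked two of them. Table 1 gives hypothetical counts, which we treat as population proportions.

**Table 1.** Each cell shows the counts for second answer 0 / 1 / 2.

| First answer | Form $(X,Y)$ | Form $(Y,Z)$ | Form $(Z,X)$ |
|---|---|---|---|
| 0 | 10 / 10 / 0 | 10 / 10 / 0 | 0 / 10 / 10 |
| 1 | 0 / 10 / 10 | 0 / 10 / 10 | 10 / 0 / 10 |
| 2 | 10 / 0 / 10 | 10 / 0 / 10 | 10 / 10 / 0 |

Every answer is uniform, so the margins are consistent. An analyst might next reduce each question to yes/no in every possible way and check (1). All these checks pass, yet no single population produces the three tables. Had even one question been binary, the same procedure would have been conclusive.

### 1.2 Contribution of the paper

Theorem 1 classifies the designs for which cycle inequalities characterize compatibility. There is no restriction on the number of variables, their numbers of levels, or the sizes of the observed subsets. After splitting the design along observed subsets and conditioning on variables that are always observed, only two nontrivial kinds of pieces are allowed:

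- series–parallel graphs with a binary variable, in which every branching variable is binary;
- four binary variables observed three at a time.

Every other design contains one of six types of small obstructions.

Theorem 2 addresses pairwise margins when the analyst may use *all* inequalities for binary variables. It identifies the graphs and numbers of levels for which this is conclusive.

### 1.3 Related prior work

Vorob'ev (1962) characterized the designs for which consistency alone implies compatibility. For binary variables on a graph, Barahona and Mahjoub (1986) and Padberg (1989) showed that cycle inequalities suffice exactly when there is no $K_4$ minor. We use the sufficiency half of this theorem. Araújo et al. (2013) treat binary cycles in the language of contextuality.

Sontag and Jaakkola (2007) extended cycle inequalities to categorical variables by merging levels. Bärmann, Martin and Schneider (2020) and Shao and Wu (2024) study when such inequalities define facets. Choudhary, Barbosa and Cabello (2024), extending Pironio (2005), lift facets by merging levels and by conditioning. Starting from cycles, they obtain nontrivial facets for every compatibility graph that admits contextuality. Our question is when these liftings give *all* the nontrivial facets.

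Pironio (2014) posed that question for Bell experiments. He proved that CHSH inequalities suffice for two parties when one of them has only two measurements, both binary. He conjectured one further case and excluded all others. Yang and Qian (2026, Section 7) describe all facets in a family that covers the conjectured case. The classification for Bell experiments, which we recover in Corollary 2, is therefore due to these authors. Theorem 1 answers the question for arbitrary designs.

In statistics, Eriksson et al. (2006) study the facets arising from three-way tables. Berrett and Samworth (2023) connect compatibility with testing whether data are missing completely at random. They treat the triangle with one binary variable by a max-flow argument, and give reductions and examples for other small designs. Proposition 1 uses flows in a similar way along paths of any length.

Our sufficiency proof solves one coupling problem for each branch and glues the solutions along a common margin. Song et al. (2024) use this technique, with the theorem of Strassen (1965), for the arms of an instrumental variable. The gluing step goes back to Vorob'ev and Fine. Minor operations like ours are used for hierarchical models by Bernstein and Sullivant (2017).

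### 1.4 Outline

Section 2 fixes notation and Section 3 states the results. Sections 4 and 5 prove sufficiency and necessity, with three proofs placed in the Supplementary Materials. Section 6 returns to the questionnaire, and Section 7 lists remaining questions.

## 2 Notation, inequalities, and minors

A *scenario* consists of a finite set $V$ of variables, numbers of levels $d_v\ge2$, and a family $\Delta$ of subsets of $V$, called *faces*. The family contains all singletons and is closed under taking subsets. We usually denote the scenario by $\Delta$. The sample space is $\Omega=\prod_v\{0,\dots,d_v-1\}$.

Adjacency, paths and connectedness refer to the graph of two-element faces. We call $\Delta$ a *graph* if it has no larger faces, and a *simplex* if $V\in\Delta$. A *hole* is a cycle whose vertex set contains no nonempty faces other than the vertices and edges of the cycle. Thus a triangle is a hole exactly when it is not a face.

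The *link* of a face $J$ is
$$\operatorname{lk}J=\{F:F\cap J=\emptyset,\ F\cup J\in\Delta\}.$$
If $J$ is a possibly empty set of variables outside a scenario $\Gamma$, the *cone* $J*\Gamma$ has faces $I\cup F$ with $I\subseteq J$ and $F\in\Gamma$.

A *consistent family* $p$ gives a distribution on every face, and these agree under marginalization. An *extension* of $p$ is a distribution on $\Omega$ with those margins. The family is *compatible* if it has an extension.

### 2.1 Cycle inequalities

Let $\mathcal L$ be the span of the *cell indicators* $1[x_F=c]$, $F\in\Delta$, and let $\mathcal L_+$ be its cone of nonnegative functions.

For each variable, choose a basis of the functions of that variable which includes the constant $1$. The products whose nonconstant factors are indexed by a face form a basis of $\mathcal L$. Hence a consistent family defines a linear functional $E_p$ on $\mathcal L$. When all variables are binary, $\mathcal L$ is orthogonal to the character $(-1)^{\sum_{v\in T}x_v}$ of each nonface $T$.

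**Definition 1.** Let $J\in\Delta$ and $n\ge3$. Let $a_1,\dots,a_n:\Omega\to\{0,1\}$ each depend on at most one variable. Suppose that, for each $i$ modulo $n$, the variables of $a_i$ and $a_{i+1}$ together with $J$ form a face. Then
$$g=1[x_J=c]\;w(a_1,\dots,a_n),\qquad w(a_1,\dots,a_n)=\sum_{i=1}^{n-1}|a_i-a_{i+1}|-|a_1-a_n|,\tag{2}$$
is a *cycle function*, and $E_pg\ge0$ is a *cycle inequality*. A scenario is *cycle-complete* if every consistent family satisfying all cycle inequalities is compatible.

Variables may repeat in (2), with different groupings of their levels. The definition thus includes the inequalities of Sontag and Jaakkola and the lifted cycle inequalities of Choudhary, Barbosa and Cabello.

**Definition 2.** A *dichotomization* of $p$ is its image under a choice, for each variable, of a map from its levels to $\{0,1\}$. A scenario is *dichotomizable* if every consistent family whose dichotomizations are all compatible is itself compatible.

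Let $\mathcal C\subseteq\mathcal L_+$ be the cone generated by cell indicators and cycle functions. Let $\mathcal D\subseteq\mathcal L_+$ be generated by cell indicators and the pullbacks, under dichotomizations, of functions in $\mathcal L_+$ of the binary scenario on $\Delta$. Both cones are finitely generated.

**Lemma 1.** *A scenario is cycle-complete if and only if $\mathcal C=\mathcal L_+$. It is dichotomizable if and only if $\mathcal D=\mathcal L_+$.*

*Proof.* By Farkas' lemma, $p$ is compatible exactly when $E_p\ge0$ on $\mathcal L_+$. This proves both "if" statements.

If $f\in\mathcal L_+$ lies outside one of the cones, some linear functional is nonnegative on that cone and negative at $f$. It is nonnegative on cell indicators and does not vanish on all of them, so it is positive at $1$. After normalization it equals $E_p$ for a consistent family $p$. This family passes the relevant tests and is incompatible. ∎

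### 2.2 Prime components and minors

A scenario is *prime* if there is no face, including the empty one, whose removal leaves two or more connected components. The *prime components* are the maximal subsets of $V$ on which the induced scenario is prime. If a cone $J*\Gamma$ is prime, so is $\Gamma$. A prime graph that is not a simplex is 2-connected.

A *minor* is obtained by a sequence of the following operations.

1. **Restriction:** discard levels of a variable, keeping at least two.
2. **Deletion:** discard a variable and the faces containing it.
3. **Contraction:** identify two adjacent variables with the same number of levels. The new faces are the images of the old ones.
4. **Conditioning:** pass to the link of a variable, as a scenario on its neighbors.

Deleting an edge while keeping both its ends is not allowed.

## 3 Main results

A graph satisfies the *degree condition* if at least one of its variables is binary and every variable of degree at least three is binary.

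**Definition 3.** A prime scenario is *basic* if it is a simplex, or a cone $J*\Gamma$ in which

- (B1) $\Gamma$ is a graph with no $K_4$ minor that satisfies the degree condition; or
- (B2) $\Gamma$ consists of all proper subsets of four binary variables.

The variables in $J$ may have any numbers of levels.

**Theorem 1.** *For every scenario, the following are equivalent.*

1. *It is cycle-complete.*
2. *All its prime components are basic.*
3. *It has no minor of a type listed in Table 2.*

**Table 2.** The excluded minors. A word such as $hsp$ denotes a set of variables.

| Type | Variables | Faces |
|---|---|---|
| O1 | four binary | all pairs, and at most two triples |
| O2 | five binary | all proper subsets |
| O3 | five binary: $h,s,t,p,q$ | $st,hsp,htp,hsq,htq$ are faces; $hst,stpq$ are not |
| O4 | three ternary | all proper subsets |
| O5 | one ternary, four binary | the graph $K_{2,3}$, with the ternary variable of degree three |
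| O6 | one ternary, three binary | all proper subsets |

Two special cases follow directly.

**Corollary 1.** *A cycle of any length is cycle-complete if and only if at least one variable is binary. A scenario with no binary variable is cycle-complete if and only if all its prime components are simplices. For a graph, the latter condition means that it is a forest.*

A *Bell scenario* has at least two parties, each with at least two variables. Its faces are the sets with at most one variable from each party.

**Corollary 2** (Pironio, 2014; Yang and Qian, 2026). *A Bell scenario is cycle-complete if and only if it has two parties and either one party has exactly two variables, both binary, or each party has exactly two variables and one of the four is binary.*

*Proof.* A Bell scenario is prime, and no variable is adjacent to all others. It is therefore basic exactly when it is a graph $K_{m,n}$ satisfying (B1). This graph has no $K_4$ minor exactly when $\min(m,n)=2$. The degree condition gives the two cases. ∎

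**Example 1.** Choudhary, Barbosa and Cabello illustrate lifting on the ternary 5-cycle, and on the binary scenario whose faces are the cliques of the complement of the 7-cycle. Neither is cycle-complete. The first is covered by Corollary 1. The second is prime, because its graph is 4-connected and its faces have at most three elements. It has three-element faces and no variable adjacent to all others, so it is not basic.

For graphs, the degree condition has a meaning of its own.

**Theorem 2.** *A graph is dichotomizable if and only if every prime component other than a vertex or an edge satisfies the degree condition.*

## 4 A coupling theorem for paths and proof of sufficiency

We prove that (2) implies (1) in Theorem 1, together with the "if" part of Theorem 2.

**Lemma 2.** *Two finite measures on sets of variables $A$ and $B$ that agree on $A\cap B$ have a common extension. Consequently, a consistent family is compatible if its restriction to every prime component is compatible.*

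*Proof.* Take $\mu_A\mu_B/\mu_{A\cap B}$, with value zero where the denominator vanishes.

If a face $S$ separates $\Delta$, let $W$ be a component of $V\setminus S$. Every face lies in $W\cup S$ or in $V\setminus W$, and extensions on these two sets agree on $S$. By induction on $|V|$, it suffices to extend the family on each prime induced scenario. Each of these lies in a prime component. ∎

Next consider a consistent family on a path $X_0,\dots,X_n$ with binary ends. Let $a_0=X_0$, and for $0<i<n$ let $a_i$ range over the $\{0,1\}$-valued functions of $X_i$. Define
$$u=\min\sum_{i=1}^np(a_{i-1}\ne a_i)\ \text{ with }a_n=X_n,\qquad l=1-\min\sum_{i=1}^np(a_{i-1}\ne a_i)\ \text{ with }a_n=1-X_n.\tag{3}$$

**Proposition 1.** *The values of $P(X_0\ne X_n)$ over all extensions $P$ form exactly the nonempty interval $[l,u]$.*

*Proof.* The values lie in $[l,u]$ by (1). We show that $u$ is attained. Relabeling $X_n$ then gives $l$, and mixtures give the rest.

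Form a network with a node $(i,x)$ for each level $x$ of $X_i$. Give the arc from $(i-1,x)$ to $(i,y)$ capacity $p(X_{i-1}=x,X_i=y)$. The source is $(0,1)$ and the sink is $(n,0)$.

Describe a cut by the indicators $a_i$ of its source side in each layer. No arc enters $(0,0)$ and none leaves $(n,1)$, so some minimum cut has $a_0=X_0$ and $a_n=X_n$. Put $\delta=p(X_0=1)-p(X_n=1)$. For cuts of this form, telescoping gives
$$\sum_ip(a_{i-1}\ne a_i)=2\sum_ip(a_{i-1}=1,a_i=0)-\delta.$$
The sum on the right is the capacity of the cut. By the max-flow min-cut theorem (Ford and Fulkerson, 1956), there is a flow of value $(u+\delta)/2$.

Decompose this flow into paths. This gives a measure $\mu$ on sequences with $x_0=1$ and $x_n=0$ whose edge margins are at most those of $p$. The differences between the edge margins of $p$ and $\mu$ are nonnegative and agree on shared variables. By Lemma 2 they extend to a measure $\mu'$. Then $P=\mu+\mu'$ extends $p$, and
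$$P(X_0\ne X_n)=2P(X_0=1,X_n=0)-\delta\ge u.\qquad∎$$

**Proposition 2.** *A prime graph that is not a simplex and satisfies the degree condition is dichotomizable.*

*Proof.* Let all dichotomizations of $p$ be compatible, and let $\Gamma_0$ be the subgraph induced by the binary variables. All other variables have degree two. The graph is connected and $\Gamma_0$ is nonempty, so these variables form the disjoint interiors of paths $T_1,\dots,T_r$ with ends $s_j,t_j$ in $\Gamma_0$. If $s_j=t_j$, we treat the ends as two copies of that variable. Let $[l_j,u_j]$ be the interval (3) for $T_j$.

The set
$$Q=\bigl\{(P(X_{s_j}\ne X_{t_j}))_{j\le r}:P\text{ extends }p\text{ on }\Gamma_0\bigr\}$$
is nonempty, compact and convex. We claim that it meets the box $R=\prod_j[l_j,u_j]$.

Otherwise, some $\lambda$ satisfies $\lambda\cdot q>\max_{b\in R}\lambda\cdot b$ for all $q\in Q$. Dichotomize the interior of $T_j$ by functions attaining $u_j$ in (3) if $\lambda_j\ge0$, and by functions attaining $l_j$ if $\lambda_j<0$. Leave $\Gamma_0$ unchanged. An extension of this dichotomization gives a point $q\in Q$. By (1), $q_j\le u_j$ when $\lambda_j\ge0$ and $q_j\ge l_j$ when $\lambda_j<0$. This contradicts the choice of $\lambda$.

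Choose an extension on $\Gamma_0$ that gives a point of $Q\cap R$. By Proposition 1, each $T_j$ has an extension with the same probability that its ends differ. A distribution of two binary variables is determined by this probability and its two margins. If $s_j=t_j$, the probability is zero and the two copies may be identified. Lemma 2 now attaches the paths one at a time. ∎

We need the following published result.

**Theorem 3** (Barahona and Mahjoub, 1986; Padberg, 1989). *A graph with binary variables and no $K_4$ minor is cycle-complete.*

Dichotomizations inherit the cycle inequalities. Hence, for graphs with no $K_4$ minor,
$$\text{dichotomizable}\ \Longrightarrow\ \text{cycle-complete}.\tag{4}$$

*Proof of sufficiency in Theorems 1 and 2.* For Theorem 2, combine Lemma 2 and Proposition 2.

For Theorem 1, Lemma 2 reduces the problem to a basic scenario. Simplices are trivial. On a cone $J*\Gamma$, condition on each value of $X_J$ with positive probability. The conditional families are consistent and satisfy the cycle inequalities of $\Gamma$, and extensions of them combine to an extension of $p$. So it suffices to treat $\Gamma$. Case (B1) follows from Proposition 2 and (4).

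In case (B2), extend $E_p$ linearly to all functions on $\{0,1\}^4$. This gives a signed measure $\nu$ with the prescribed margins. Adding a multiple of $(-1)^{x_1+x_2+x_3+x_4}$ preserves them. Some such multiple makes $\nu$ nonnegative provided that $\nu(x)+\nu(y)\ge0$ whenever $x$ and $y$ have opposite parity.

If $x$ and $y$ differ in one coordinate, this sum is a cell probability. If they differ in three, then $2\cdot1_{\{x,y\}}$ is a cycle function with $n=3$, conditioned on the common coordinate. In both cases the sum is nonnegative. ∎

## 5 Excluded minors and proof of necessity

Call the cycle function (2) *reduced* if the $a_i$ are nonconstant and their variables, in order, are the distinct vertices of a hole of $\operatorname{lk}J$. A *generator* is a cell indicator or a reduced cycle function.

**Lemma 3.** *Every element of $\mathcal C$ is a nonnegative combination of generators.*

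*Proof.* We use induction on $n$ in (2). Any $a_i$ depending on a variable of $J$ may be replaced by a constant. Suppose that $i<j$ are not cyclically consecutive and that the variables of $a_i,a_j$ together with $J$ form a face. Then
$$w(a_1,\dots,a_n)=w(a_1,\dots,a_i,a_j,\dots,a_n)+w(a_i,\dots,a_j)$$
splits $g$ into two shorter cycle functions.

If $n\ge4$, a constant $a_i$, a repeated variable or a chord in $\operatorname{lk}J$ would each supply such a pair. So $g$ is reduced when there is none. If $n=3$, either $g$ is reduced, or all its variables lie in one face and it is a nonnegative combination of cell indicators. ∎

**Lemma 4.** *Cycle-completeness passes to minors. Dichotomizability is preserved by restriction, by deletion, and by contraction of two binary variables.*

*Proof.* We use Lemma 1. For restriction, deletion and contraction, identify the sample space of the minor with a subset $\Omega'\subseteq\Omega$. This is done by limiting the levels of a variable, fixing its value, or equating two adjacent variables. In each case $1_{\Omega\setminus\Omega'}\in\mathcal L$.

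Any $f'$ in the cone $\mathcal L_+$ of the minor extends, term by term, to a function in $\mathcal L$. Adding a large multiple of $1_{\Omega\setminus\Omega'}$ makes the extension nonnegative. Cell indicators and cycle functions restrict on $\Omega'$ to functions of the same kind, or to zero. So do pullbacks under dichotomizations, provided any contracted variables are binary. Restricting a decomposition of the extension therefore decomposes $f'$.

For conditioning on $v$, write $1[x_v=0]f'$ as a positive combination of generators. Each vanishes when $x_v\ne0$. For a cell indicator, this forces $v$ to lie in its face. For a reduced cycle function it forces $v\in J$, because $w$ is not identically zero and is unchanged when all its arguments are complemented. Setting $x_v=0$ thus expresses $f'$ through generators of the link. ∎

The next three statements are proved in the Supplementary Materials.

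**Proposition 3.** *No scenario in Table 2 is cycle-complete. The graph $K_4$ with one ternary and three binary variables is not dichotomizable.*

**Proposition 4.** *Let $\Delta$ be a prime binary scenario that is not a simplex and has no minor of type O1, O2 or O3. Then $\Delta=J*\Gamma$, where $\Gamma$ is a graph or consists of all proper subsets of four variables.*

**Lemma 5.** *Let $u$ have degree at least three in a prime graph. By deleting other vertices and contracting edges not incident with $u$, one can obtain $K_4$ or $K_{2,3}$, with $u$ of degree three.*

*Proof of necessity in Theorem 1.* Lemma 4 and Proposition 3 show that (1) implies (3).

Assume (3), and take a prime component that is not a simplex. Applying Proposition 4 to its binary restriction writes it as $J*\Gamma$. With its original levels, $\Gamma$ is prime and is a minor of the scenario. If $\Gamma$ consists of the proper subsets of four variables, the absence of O6 gives (B2).

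Otherwise $\Gamma$ is a graph. It has no $K_4$ minor, since that would give O1. If a nonbinary variable had degree at least three, we could restrict it to three levels and all others to two, and Lemma 5 would give O5 or a $K_4$ minor. Finally, if no variable were binary, all degrees would equal two. Then $\Gamma$ would be a cycle and would have O4 as a minor. Thus (B1) holds, which proves (2). ∎

*Proof of necessity in Theorem 2.* By Lemma 4, every prime component of a dichotomizable graph is dichotomizable. Take one that is not a vertex or an edge.

If it has a nonbinary variable of degree at least three, restrict the levels as above and apply Lemma 5. We obtain a dichotomizable copy of O5, or of $K_4$ with one ternary variable. Both are impossible by Proposition 3 and (4).

If the component has no binary variable, it is therefore a cycle. By (4) it is cycle-complete, contrary to Corollary 1. ∎

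## 6 Motivating example revisited

Let $[k]\in\{0,1,2\}$ denote the residue of $k$ modulo 3. Every triple of answers satisfies
$$[y-x]+[z-y]+[x-z-1]\ge2,\tag{5}$$
since the left side is nonnegative and congruent to $2$. In Table 1, each term has mean $1/2$. The margins are therefore incompatible.

By Lemma 3, the cycle inequalities reduce to
$$1-p(A)-p(B)-p(C)+p(A\cap B)+p(B\cap C)+p(A\cap C)\ge0,$$
where $A,B,C$ are nontrivial events about $X,Y,Z$ respectively. Complementing all three events leaves the expression unchanged. So we may suppose that two of them, say $A$ and $B$, are single answers.

If $C$ is also a single answer, the expression is a sum of three cell probabilities. Otherwise it equals
$$\tfrac13+p(A\cap B)-p(A\cap C^c)-p(B\cap C^c),$$
which is nonnegative because no cell exceeds $1/6$.

Thus all cycle inequalities hold. By Corollary 1, merging any two answers to just one question makes the three tables compatible.

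## 7 Conclusion and discussion

We have determined all scenarios in which cycle inequalities characterize compatibility, and all graphs on which dichotomization detects every incompatibility. When cycle inequalities are insufficient, Lemma 4 and the functions in Section S1 produce a valid inequality that they do not imply.

Two questions remain outside these results. The first is to extend Theorem 2 to margins of higher order. The second is to classify scenarios under a larger family of inequalities, in which each statement $a_i$ may depend on several jointly observed variables.

# Supplementary Materials

Sections S1, S2 and S3 prove Proposition 3, Proposition 4 and Lemma 5, respectively. We write $F+v$ and $F-v$ for adding and removing an element.

## S1 Proof of Proposition 3

For each scenario in Table 2 we give a nonzero $f\in\mathcal L_+$ whose support contains the support of no generator. By Lemmas 1 and 3, this proves that the scenario is not cycle-complete. We use the same letter for a variable and its value.

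The function $w$ vanishes exactly on monotone sequences. For $n=3$, its support consists of two complementary patterns. For $n=4$, its support has eight patterns, and fixing two opposite arguments leaves exactly two zeros.

**Type O1.** No link of a nonempty face contains a cycle, and all holes are triangles. So every generator omits a variable.

If $xyz$ and $xyt$ are faces, let $e=x+y \bmod 2$ and take
$$f=1[z=t\ne e]=\tfrac12\bigl(|z-e|+|t-e|-|z-t|\bigr).$$
No two points of its support differ in just one coordinate, as required.

Otherwise, name the variables so that $xyz$ is the only triple that may be a face, and put $\sigma=x+y+z$. If $xyz$ is a face, take $f=t(\sigma-1)+1[\sigma=0]$. If it is not, take $f=(\sigma+t-1)(\sigma+t-2)$, which is the pentagonal inequality (Deza and Laurent, 1997).

Both functions vanish when $\sigma+t\in\{1,2\}$. A generator that omits one variable and vanishes there is a multiple of the product of the other three. That product belongs to $\mathcal L$ only if those three form a face. This leaves only the product $xyz$ in the first case, and there $f(1,1,1,0)=0$ excludes it.

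**Type O2.** Let $f$ indicate that all five values are equal. It is orthogonal to the character of the full set, so it belongs to $\mathcal L$. Its support consists of two points with no common coordinate. There are no holes in $\Delta$ itself, so every reduced cycle function has $J\ne\emptyset$. Hence every generator has two support points with a common coordinate.

**Type O3.** Take
$$f=1[h=0,\ s=t=p]+1[h=1,\ s=t=q].$$
It belongs to $\mathcal L$, because
$$2f=2-|s-t|-(1-h)\bigl(|s-p|+|t-p|\bigr)-h\bigl(|s-q|+|t-q|\bigr).$$
Suppose a generator $g$ is supported within the support of $f$. It cannot omit $s$ or $t$, since $s=t$ there.

If $g$ omits $q$, then $h=0$ and $s=t$ on its support. If it omits $p$, then $h=1$ and $s=t$. In both cases the character of $hst$ is constant on the support of $g$. If $g$ omits $h$, then $s=t=p=q$ on its support, so the character of $stpq$ is constant there. Each case contradicts orthogonality to the character of a nonface.

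So $g$ involves all five variables and is a cycle function with $|J|+n=5$. There are three possibilities.

- If $J=\emptyset$, there is a hole of length five. But $h$ is adjacent to all other variables.
- If $|J|=1$, the support of $g$ has eight points and so equals that of $f$. But no coordinate is constant on the support of $f$.
- If $|J|=2$, there are three faces of size four. But the only candidates are $hspq$ and $htpq$.

**Type O4.** Let $f$ be the left side of (5) minus $2$. This is a three-variable form of the inequality of Collins et al. (2002). Its support consists of the nine points whose three residues are $2,2,1$ in some order.

Fixing one coordinate leaves three support points, and fixing two leaves at most two. The second fact excludes cell indicators. The support of a reduced cycle function has the form $(A\times B\times C)\cup(A^c\times B^c\times C^c)$ with all six sets nonempty. One of these boxes has two sides of size two. It contains four points with a common coordinate, contrary to the first fact.

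**Type O5.** Let $u\in\{1,2,3\}$ and the binary variable $b$ be the vertices of degree three, and let $y_1,y_2,y_3$ be the others. Take
$$f=b(y_1+y_2+y_3-1)+1-y_u,$$
which is the inequality of Pironio (2014). It vanishes when $b=0$ and $y_u=1$, and also when $b=1$ and $y_k=0$ for both $k\ne u$. Every cell of every edge meets this zero set.

A reduced cycle function uses a cycle $u,y_i,b,y_j$ and merges two levels of $u$. Among the zeros of $f$ with $b=0$ and $u$ in the merged pair, $(y_i,y_j)$ takes at least three values. The cycle function vanishes for only two.

**Type O6.** Let $u\in\{1,2,3\}$ and $x\in\{0,1\}^3$. Take $f=1[x=e_u]$, where $e_u$ is a unit vector. For each $u$, the function $f-x_1x_2x_3$ has degree at most two in $x$. Hence $f\in\mathcal L$. No two of its support points share the value of $u$ or the vector $x$.

Every generator has two support points that do. For a cell indicator, vary an omitted variable. A reduced cycle function has $|J|=1$ and $n=3$. If $J=\{u\}$, its two support points share $u$. Otherwise it merges two levels of $u$, and two support points share $x$.

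**The graph $K_4$ with one ternary variable.** Let $u\in\{0,1,2\}$, $x\in\{0,1\}^3$ and $\sigma=x_1+x_2+x_3$. Take $f=(\sigma-u)(\sigma-u-1)$, a nonzero element of $\mathcal L_+$. Every cell of every edge meets its zero set.

Let $g\in\mathcal L$ merge two levels of $u$ and vanish on that zero set. At the merged levels, $g$ is a polynomial of degree at most two in $x$ that vanishes on at least seven points of the cube. Its alternating sum over the cube is zero, so it vanishes identically.

The quadratic part of $g$ does not depend on $u$. So at the remaining level $g$ is affine in $x$. It vanishes on two consecutive layers $\sigma=k$ and $\sigma=k+1$, which affinely span $\mathbb R^3$. Hence $g=0$. It follows that $f\notin\mathcal D$, and Lemma 1 applies. ∎

## S2 Proof of Proposition 4

All scenarios in this section are binary and have no minor of type O1, O2 or O3. Their minors inherit this property. When a connected set $W$ is contracted to a vertex $z$, a set $T+z$ is a face exactly when $T+v$ was a face for some $v\in W$.

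### S2.1 Lemmas

**Lemma S1.** *Let $F$ be a face, and let $z\notin F$ be adjacent to every vertex of $F$. Call a minimal set $N\subseteq F$ with $N+z\notin\Delta$ a blocker. There is at most one blocker, and it has two or three elements.*

*Proof.* Blockers have at least two elements. If $N$ is a blocker, every proper subset of $N+z$ is a face. If $|N|\ge4$, deletion and conditioning therefore give O2.

We prove uniqueness by induction on $|F|$, over all scenarios under consideration. Suppose there are at least two blockers. By induction, any two distinct blockers have union $F$.

First suppose that some $v\in F$ lies in no two-element blocker. In the link of $v$, the vertex $z$ is adjacent to all of $F-v$. The blockers there are the minimal sets among the sets $N\setminus\{v\}$. By induction there is only one. Hence some blocker $N_1$ has $N_1\setminus\{v\}$ contained in every blocker.

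Blockers are incomparable, so $v\in N_1$, and thus $N_1=\{v,x,y\}$. Every blocker then properly contains $\{x,y\}$. So $x$ lies in no two-element blocker, and in its link the sets $N-x$ are distinct blockers. This contradicts the induction hypothesis.

Hence the two-element blockers cover $F$. Since $|F|\ge3$, there are two of them, and their union is $F$. If they meet, $F+z$ induces O1. Otherwise write them as $ht$ and $pq$. There are no further two-element blockers, since any two have union $F$. Then $F+z$ induces O3 with $s=z$. ∎

**Lemma S2.** *Let $a\notin J$, and let $v_0,\dots,v_k$, $k\ge1$, be an induced path avoiding $J+a$. Suppose $J+a+v_0$ and $J+a+v_k$ are faces. If an edge $e$ of the path has $e+a\notin\Delta$, then $J\cup e\in\Delta$.*

*Proof.* Contract the two subpaths on either side of $e$ to vertices $y$ and $z$. As the path is induced, for $T\subseteq J+a$ the set $T+y+z$ is a face exactly when $T\cup e$ was a face.

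Apply Lemma S1 to $F=J+a+y$ and $z$. The pair $ay$ is a blocker, so it is the only one. Thus $J+y+z$ is a face. ∎

**Lemma S3.** *If a hole of $\Delta$ avoids $J$ and has two consecutive edges in $\operatorname{lk}J$, then all its edges are in $\operatorname{lk}J$.*

*Proof.* Apply Lemma S2, with $a$ the common vertex of the two edges, to the rest of the hole. ∎

From now on, $\Delta$ is prime and is not a simplex.

**Lemma S4.** *Each maximal face $F$ has a subset $N(F)$ of size two or three with the following property. A subset of $F$ lies in another maximal face if and only if it does not contain $N(F)$.*

*Proof.* The set $V\setminus F$ is nonempty and connected. Each $v\in F$ has a neighbor in it, since otherwise $F-v$ would separate. Contract $V\setminus F$ to one vertex. A blocker exists because $F$ is maximal. By Lemma S1 it is unique, and we take it as $N(F)$. ∎

In particular, $v\in N(F)$ exactly when $F-v$ lies in another maximal face.

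We also use the following consequence of primeness.

**(P)** If $U\subseteq V$ is not a face and $W$ is a component of $V\setminus U$, then the neighbors of $W$ in $U$ do not form a face.

Indeed, such a face would separate $W$ from the rest of $U$.

Let $m$ be the largest size of a face. We distinguish two cases.

### S2.2 Some face of size $m$ has $|N(F)|=3$

Write $N(F)=abc$ and $J=F\setminus abc$. Say that a set $W\subseteq V\setminus F$ *serves* $r\in abc$ if $F-r+v$ is a face for some $v\in W$. The connected set $V\setminus F$ serves all three elements. Choose a minimal connected set $W$ that does so.

We claim that $|W|=1$. Otherwise, split $W$ into two adjacent connected sets by removing an edge of a spanning tree, and contract them to $y$ and $z$. Neither serves all three elements. After renaming, $y$ serves $b$ and $c$ but not $a$, and $z$ serves $a$.

The vertex $y$ is adjacent to all of $F$. Its unique blocker in $F$ lies both in $abc$ and in $F-a$, so it is $bc$. Thus $bcy$ is not a face. All pairs in $bcyz$ are faces, so the absence of O1 forces $byz$ and $cyz$ to be faces. The sets $aby$ and $acy$ are faces, while $abcz$ is not, by Lemma S4. This is O3 with $(h,s,t,p,q)=(y,b,c,a,z)$, a contradiction.

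So $W=\{v\}$. Put $T=abcv$. The scenario induced on $J\cup T$ is the cone of $J$ over the proper subsets of $T$.

For each triple $T'\subset T$, the face $J\cup T'$ has size $m$. Removing any element of $T'$ from it leaves a subset of another maximal face. Hence $N(J\cup T')=T'$, and $T'$ forms no face with a vertex outside $J\cup T$.

Suppose $V\ne J\cup T$. By (P), a component of the remainder is adjacent to all of $T$. Contract it to $z$ and keep only $T+z$. As there is no O1, every triple in $T$ has at least two pairs that form a face with $z$.

If all six pairs do, the link of $z$ is the graph $K_4$, which is of type O1. Otherwise write $T=stpq$ with $zst$ a nonface. Then $zsp,ztp,zsq,ztq$ are faces, which gives O3. Therefore $V=J\cup T$, as required.

### S2.3 Every face of size $m$ has $|N(F)|=2$

Fix such a face $F$, write $N(F)=ab$, and put $J=F\setminus ab$. Since $|J|=m-2$, the link $\Gamma=\operatorname{lk}J$ is a graph.

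Call an edge $e$ of $\Gamma$ *private* if $J\cup e$ is the only maximal face of $\Delta$ containing $e$. The edge $ab$ is private. So is every edge $e$ on a cycle of $\Gamma$: both its ends have other neighbors in $\Gamma$, so $N(J\cup e)=e$. A triple that avoids $J$ and contains a private edge is never a face.

**Step 1: $\Gamma$ contains a cycle.** Since $J+a$ lies in another maximal face, $a$ has a neighbor $c\ne b$ in $\Gamma$. By primeness, $\Delta$ has an induced path $b=v_0,\dots,v_k=c$ avoiding $J+a$. The triple $av_0v_1$ is not a face, so Lemma S2 gives $v_0v_1\in\Gamma$.

Let $j\ge1$ be least such that $v_j$ is adjacent to $a$. Then $a,v_0,\dots,v_j$ is a hole with two consecutive edges in $\Gamma$. It lies in $\Gamma$ by Lemma S3.

Let $B$ be a maximal 2-connected subgraph of $\Gamma$ containing this cycle, and let $U$ be its vertex set. Then $B$ is induced in $\Gamma$, and all its edges are private.

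**Step 2: the scenario induced on $J\cup U$ is $J*B$.** Suppose that some $s,t\in U$ are adjacent in $\Delta$ but not in $B$. Choose such a pair at minimum distance in $B$. A shortest path between them in $B$, together with $st$, is a chordless cycle. By privacy it is a hole, even if it has length three.

Lemma S3 gives $st\in\Gamma$ and hence $st\in B$, a contradiction. So all edges within $U$ belong to $B$, and privacy excludes larger faces within $U$.

**Step 3: $V=J\cup U$.** Otherwise let $W$ be a component of the remainder. By (P) and Step 2, its neighbors include either a triangle of $B$ or two nonadjacent vertices $s,t\in U$.

In the first case, contract $W$ and keep only the resulting vertex and the triangle. By privacy none of the four triples is a face, so we obtain O1.

In the second case, take an induced path $s=v_0,\dots,v_k=t$ with interior in $W$, and an induced path $s=q_0,\dots,q_r=t$ in $B$. Here $k,r\ge2$. Consider the minor in which $q_1,\dots,q_{r-1}$ are contracted to $z$. Both $J+z+s$ and $J+z+t$ are faces. The triple $zsv_1$ is not, since $q_1$ is the only contracted vertex adjacent to $s$ and $sq_1$ is private. Lemma S2 gives $sv_1\in\Gamma$.

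Return to $\Delta$. Let $j\ge1$ be least such that $v_j$ has a neighbor among $q_1,\dots,q_r$, and let $q_i$ be the first such neighbor. Note that $j\le k-1$. Then
$$v_j,\dots,v_1,s,q_1,\dots,q_i$$
is a chordless cycle, and it is a hole because $sq_1$ is private. Its consecutive edges $v_1s$ and $sq_1$ lie in $\Gamma$, so the whole cycle does, by Lemma S3.

This cycle shares an edge with $B$ and contains $v_1\notin U$. That contradicts the maximality of $B$. Hence $\Delta=J*B$. ∎

## S3 Proof of Lemma 5

The argument is the standard one for rooted triangle minors; see Wood and Linusson (2010).

Let $H$ be the connected graph obtained by deleting $u$, and let $a,b,c$ be distinct neighbors of $u$. Consider the tree whose nodes are the vertices and blocks of $H$, with each block joined to the vertices it contains. The three paths between $a,b,c$ in this tree have one common node.

Suppose this node is a vertex $z$. Those of $a,b,c$ that differ from $z$ lie in different components of $H-z$. So $\{u,z\}$ separates the original graph, and by primeness $z$ is not adjacent to $u$. In particular $z\notin\{a,b,c\}$. Contract each of the three components containing $a,b,c$, and delete the other components. This gives $K_{2,3}$, with $u$ and $z$ of degree three.

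Suppose instead that the node is a block $B$. There are disjoint, possibly trivial, paths from $a,b,c$ to distinct vertices $a',b',c'$ of $B$, meeting $B$ only at those vertices. The block is 2-connected, so it has a cycle through $a'$ and $b'$.

If $c'$ lies on this cycle, split the cycle into three arcs containing $a',b',c'$ respectively. Otherwise take two paths in $B$ from $c'$ to the cycle that share only $c'$ and meet the cycle only at their ends. Split the cycle into two arcs that separate $a'$ from $b'$ and also separate those two ends. The two paths, without their ends on the cycle, form a third set.

In either case, adding the paths from $a,b,c$ gives three disjoint, connected, pairwise adjacent sets, each containing a neighbor of $u$. Contracting them and deleting the rest of $H$ gives $K_4$. ∎
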